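\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Po}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\au}{\underline a}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\title[Strata without smooth covers of $\Po$]{Ekedahl--Oort and Newton strata without smooth covers of $\Po$}
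\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and an integer $\gamma$. We prove that for almost all pairs $(a,b)$, the $p$-torsion of Oort's minimal $p$-divisible group $H_{a,b}\times H_{b,a}$ is not the local-local $p$-torsion of any smooth curve of gonality at most $\gamma$, whatever its genus and $p$-rank. Hence there are Ekedahl--Oort strata of bounded codimension that contain no hyperelliptic Jacobian, and no Jacobian of an abelian cover of $\Po$ with a given group, although these families have unbounded dimension. The proof compares the extended Hasse--Witt operators of a curve with multiplication by a function of small degree. We also give one-dimensional families of cyclic covers that miss the supersingular locus for a set of primes of density arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic Schottky problem asks which mod-$p$ invariants of abelian varieties are attained by Jacobians of smooth curves. We study its negative side, for covers of $\Po$ of bounded degree.

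Let $G$ be an abelian group of odd order and exponent $e$. Let $\M(G,r,\au)$ be the Hurwitz space of smooth $G$-covers of $\Po$ with $r$ branch points and inertia type $\au$. In characteristic $p\nmid e$, the Torelli morphism sends it to a PEL-type moduli space $\Sh(\D)$, and one wants to know which Newton and Ekedahl--Oort strata meet the image. The open stratum does, by Lin, Mantovan and Singhal \cite{LMS1} for $r\le5$ and $p$ large, and by Blache \cite{Bl} in general. In \cite{LMS2}, Lin, Mantovan and Singhal show that its complement does too, for $p$ large and under a hypothesis on the signature. They also find strata that are missed. Their examples belong to one family with $G=\Z/7\Z$ and $r=4$, at $p=13$ and at some primes $p\equiv1\bmod7$ detected by computation.

A dimension count suggests that strata of small codimension are not missed by large families. Prescribing the local-local part of the $p$-torsion imposes a number of conditions that does not depend on the genus. One would therefore expect every self-dual local-local part to occur, for instance on hyperelliptic curves, once the genus is large. Several small cases were confirmed by Glass and Pries \cite{GP} and by Pries \cite{Pr}. The non-existence theorems of Ekedahl \cite{Ek}, Re \cite{Re} and Elkin \cite{El} concern curves whose Cartier operator has a large kernel. To our knowledge, obstructions of bounded codimension were known only in characteristic $2$, where for example Elkin and Pries \cite{EP} classified the Ekedahl--Oort types of hyperelliptic curves.

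We show that the expectation fails in every characteristic and for every bound on the degree. For coprime $a,b\ge1$, let $H_{a,b}$ be Oort's minimal $p$-divisible group of height $a+b$ and slope $a/(a+b)$, and put $H_{na,nb}=H_{a,b}^n$. We call a pair of positive integers $a\le b$ \emph{$\gamma$-gonal} if there is a smooth curve $C$ of gonality at most $\gamma$, over an algebraically closed field of characteristic $p$, such that
\begin{equation}\label{type}
\Jac(C)[p]\simeq (H_{a,b}\times H_{b,a})[p]\times(\mu_p\times\Z/p\Z)^f\quad\text{for some }f\ge0.
\end{equation}

\begin{theorem}\label{main}
Let $p$ be a prime and $\gamma\ge2$. There is a set $S\subset(0,\frac12]$ of rational numbers, with no accumulation point other than $0$, with the following property. For every compact set $I\subset(0,\frac12]\setminus S$, only finitely many $\gamma$-gonal pairs $(a,b)$ satisfy $a/(a+b)\in I$.

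In particular, the $\gamma$-gonal pairs have density $0$ among all pairs $a\le b$, ordered by $a+b$.
\end{theorem}

The genus and the $p$-rank of $C$ are unrestricted. This gives empty intersections in the range where the expected dimension is large.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item For all $p$ and $\gamma$ there is a constant $c_1$ such that, for every $g\ge c_1$, some non-empty Ekedahl--Oort stratum of $\mathcal A_{g,\overline\F_p}$ of codimension at most $c_1$ contains no Jacobian of a smooth curve of gonality at most $\gamma$.
\item For all $G$ and $p\equiv1\bmod e$ there is a constant $c_2$ such that, for every monodromy datum $(G,r,\au)$ with $r\ge c_2$, some non-empty Ekedahl--Oort stratum of $\Sh(\D)_{\overline\F_p}$ of codimension at most $c_2$ misses the image of $\M(G,r,\au)$.
\end{enumerate}
\end{corollary}

For Newton strata, we fix the family and let $p$ vary. Let $m,n\ge3$ be coprime odd integers. The curves
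\[
C_t:\ y^m=\frac{x^n-1}{x^n-t}\qquad(t\ne0,1)
\]
form the family $\M(\Z/mn\Z,4,(m,-m,n,-n))$. The supersingular locus of the associated space $\Sh(\D)$ is non-empty for every odd $p\nmid mn$.

\begin{theorem}\label{newton}
Let $\ell\mid m$ and $\ell'\mid n$ be primes with $\ell'\ge5$. Let $p\nmid mn$ be a prime with $p\equiv1\bmod\ell\ell'$, and let $\zeta\in\F_p^\times$ have order $\ell'$. If $2+\zeta+\zeta^{-1}$ is not an $\ell$-th power in $\F_p$, then no curve $C_t$ over $\overline\F_p$ is supersingular.

The set of primes $p$ for which no $C_t$ is supersingular has lower density at least
\[
\Big(1-\prod_{\ell\mid m}\big(1-\tfrac1\ell\big)\Big)\Big(1-\prod_{\ell'\mid n,\ \ell'\ge5}\big(1-\tfrac1{\ell'-1}\big)\Big),
\]
where the products run over primes. This is arbitrarily close to $1$ for suitable $m,n$.
\end{theorem}

\begin{remark}
The set $S$ cannot be omitted. For $p\equiv2\bmod3$, a general curve $y^3=P(x)$ with $\deg P=6a$ lies in the open stratum \cite{Bl}. Its signature is $(2a-1,4a-1)$, so $(a,a)$ is $3$-gonal for every $a$. It also matters that \eqref{type} prescribes the whole local-local part: Pries and Ulmer \cite{PU} show that every $\mathrm{BT}_1$ group scheme is a \emph{direct factor} of the $p$-torsion of an explicit Jacobian.
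\end{remark}

\begin{remark}
A minimal $p$-divisible group is determined by its $p$-torsion \cite{Oo2}, so Theorem \ref{main} is equally a statement about $p$-divisible groups. It does not exclude other groups in the same isogeny class. We do not settle Oort's question of whether some Newton polygon is missed by all smooth curves, and we have not made the constants $c_1,c_2$ explicit.
\end{remark}

The proof of Theorem \ref{main} takes place on the space $W$ of exact regular differentials of $C$. The relations $F^mV^{-1}$ on $W$ are variants of the extended Hasse--Witt matrix of \cite{Mo2,LMS1}. If $x$ is a function of degree $\gamma$, they intertwine multiplication by two powers of $x$, up to an error of rank independent of the genus. In the terminology of Kailath, Kung and Morf \cite{KKM}, they have bounded displacement rank. When \eqref{type} holds, they permute the steps of a flag in $W$ like a rotation of the circle. We replace this flag by a chain of vector bundles on $\Po$. Since Frobenius multiplies degrees, almost all successive quotients are torsion sheaves. The rotation then forces many of them to have a large part over one small set of points, and this needs more local generators than the bundles have.

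Section \ref{pre} fixes notation and reduces Theorem \ref{main} and Corollary \ref{cor} to Proposition \ref{prop}. Section \ref{ops} constructs the operators on $W$, and Section \ref{proof} proves Proposition \ref{prop}. Section \ref{example} proves Theorem \ref{newton} and is independent of the others. Appendix \ref{app} contains the linear algebra on $\Po$.

\section{Preliminaries}\label{pre}

\subsection{Notations}
Let $k$ be an algebraically closed field of characteristic $p$. Curves are smooth, projective and connected. We denote by $X$ the coordinate on $\Po$. For a power $q>1$ of $p$, we denote by $\sigma_q$ the absolute $q$-power Frobenius of $\Po$. It is the identity on points, and $\sigma_q^*\OO(n)=\OO(qn)$.

We say that a coherent sheaf on $\Po$ is \emph{generated} if its global sections generate it. It is then the direct sum of a torsion sheaf and of line bundles $\OO(n)$ with $n\ge0$, and its $H^1$ vanishes.

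\subsection{Minimal Dieudonn\'e modules}
For $a,b\ge1$, let $M_{a,b}$ be the Dieudonn\'e module over $k$ with basis $e_0,\dots,e_{a+b-1}$ and
\[
Fe_i=e_{i+a},\qquad Ve_i=e_{i+b},\qquad e_i=0\text{ for }i\ge a+b.
\]
The Dieudonn\'e module of $(H_{a,b}\times H_{b,a})[p]$ is $M_{a,b}\oplus M_{b,a}$ \cite{Oo2}. By Oda \cite{Od}, that of $\Jac(C)[p]$ is $H^1_{\rm dR}(C)$.

\subsection{Spaces of sections on $\Po$}
Let $\mathcal V$ be a vector bundle on $\Po$. We view $H^0(\mathcal V)$ inside the generic fibre, where multiplication by $X$ is defined. For a subspace $E\subset H^0(\mathcal V)$, put
\[
E^-=\{v\in E: Xv\in E\},\qquad \rho(E)=\dim E/E^-=\dim (E+XE)/E.
\]
Let $\wt E$ be the cokernel of
\begin{equation}\label{pencil}
E^-\otimes\OO(-1)\longrightarrow E\otimes\OO,\qquad v\mapsto Xv\otimes1-v\otimes X .
\end{equation}
It maps naturally to $\mathcal V$. For $E\subset E'$, let $\cQ(E,E')$ be the cokernel of $\wt E\to\wt E'$. We call the inclusion $E\subset E'$ \emph{regular} if this map is injective with torsion cokernel. The next lemma is proved in Appendix \ref{app}.

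\begin{lemma}\label{bundles}
\leavevmode
\begin{enumerate}
\item $\wt E$ is a generated vector bundle of rank $\rho(E)$, and $H^0(\wt E)=E$. A map from a generated bundle $\cF$ to $\mathcal V$ that sends $H^0(\cF)$ into $E$ lifts uniquely to $\wt E$. The lift is surjective if $H^0(\cF)$ maps onto $E$.
\item Every subspace of $E$ has a complement $N$ in $E$ with $\rho(N)\le\rho(E)$.
\item We have $\dim(E+XE+\dots+X^lE)/E\le l\rho(E)$. If $E\subset E'$, then $|\rho(E')-\rho(E)|\le\dim E'/E$.
\item For an integer $\lambda\ge1$, let $E^{\ge\lambda}$ be the space of sections of the sum of the summands of $\wt E$ of degree at least $\lambda$. Its bundle is that sum, it increases with $E$, and it has codimension at most $\lambda\rho(E)$ in $E$.
\item The map $E'/E\to H^0(\cQ(E,E'))$ is surjective. It is bijective if $E\subset E'$ is regular.
\item For a flag $0=E_0\subset\dots\subset E_s$, put $\nu(E_\bullet)=\sum_i\rk\cQ(E_i,E_{i+1})$. Then $\rho(E_i)\le\nu(E_\bullet)$ for all $i$, and at most $2\nu(E_\bullet)$ of the inclusions $E_i\subset E_{i+1}$ are not regular.
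\end{enumerate}
\end{lemma}

For a coherent sheaf $\cF$ and an integer $\mu\ge1$, put
\[
\psi_\mu(\cF)=\tfrac1\mu\dim\Hom(\cF,\OO(\mu-1))=\sum_n\max\{0,1-n/\mu\},
\]
where $n$ runs over the degrees of the line bundle summands of $\cF$. The two expressions give the following properties at once.

\begin{lemma}\label{psi}
If $\cF'\to\cF\to\cF''\to0$ is exact, then $\psi_\mu(\cF)\le\psi_\mu(\cF')+\psi_\mu(\cF'')$. Also $\psi_\mu(\OO(-1))\le2$. If $\cF$ is generated, then
\[
\psi_\mu(\sigma_q^*\cF)\le\psi_{2\mu}(\sigma_q^*\cF)\le\psi_\mu(\cF)\le\rk\cF,
\]
and $\cF$ has at most $2\psi_\mu(\cF)$ line bundle summands of degree at most $\mu/2$.
\end{lemma}

\subsection{Reduction to a convergent sequence of slopes}

\begin{proposition}\label{prop}
For each integer $h\ge1$ there is $s_0=s_0(p,\gamma,h)\ge2$ with the following property. Let $\alpha\in(0,1)$ be irrational, or rational with denominator at least $s_0$. Then there is no sequence of $\gamma$-gonal pairs with $a\to\infty$ and $b/a\to h+\alpha$.
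\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ consist of the numbers $1/(1+h+\alpha)$, where $h\ge1$ and $\alpha\in[0,1)$ is rational with denominator less than $s_0(p,\gamma,h)$. Suppose that infinitely many $\gamma$-gonal pairs have slope in $I$. Then $a\to\infty$ along them, and a subsequence of the slopes converges to a point of $I$. This contradicts Proposition \ref{prop}. The density statement follows because the slopes of all pairs equidistribute in $(0,\frac12]$, and the complement of $I$ can have arbitrarily small measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a pair $(a,b)$ that is not $\gamma$-gonal, with $\gamma=|G|$ in (2).

(1) For $g\ge a+b$, the right side of \eqref{type} with $f=g-a-b$ defines a non-empty stratum of $\mathcal A_g$. Its codimension is at most $\binom{a+b+1}2$, by the dimension formula of \cite{Oo1}.

(2) Let $f(\tau)$ denote the signature at a character $\tau$ of $G$, and let $\tau^*=\tau^{-1}$. As $p\equiv1\bmod e$, an Ekedahl--Oort type for $\D$ consists of a $\mathrm{BT}_1$ of dimension $f(\tau)$ and codimension $f(\tau^*)$, for one $\tau$ in each pair $\{\tau,\tau^*\}$. All types occur \cite{VW}. The codimension of a stratum is the sum of the dimensions of the automorphism groups of these $\mathrm{BT}_1$'s \cite{Mo1}, and ordinary factors do not contribute to it.

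Some $\tau$ is non-trivial on at least $r/2$ entries of $\au$. By the Chevalley--Weil formula, $f(\tau)$ and $f(\tau^*)$ are then at least $r/(2e)-1$, which exceeds $b$ for $r$ large. Take $H_{a,b}[p]$ times an ordinary group at $\tau$, and ordinary groups elsewhere. This stratum has codimension at most $ab$, and its points have $p$-torsion as in \eqref{type}.
\end{proof}

\section{The extended Hasse--Witt operators of a curve of bounded gonality}\label{ops}

\begin{notation}
Let $C$ be a curve with a non-constant function $x$ of degree at most $\gamma$. Let $M=H^1_{\rm dR}(C)$, and let $W=\ker F\cap\ker V$. This is the kernel of the Cartier operator $\mathcal C$ on $H^0(C,\Omega^1)$.

Consider the morphism $X=x^p:C\to\Po$. The differential $X_*\OO_C\to X_*\Omega^1$ is $\OO_{\Po}$-linear. Its image is a vector bundle $\cW$ with $H^0(\cW)=W$. Regularity of $x^p\omega$ imposes at most $p\gamma$ conditions on $\omega\in W$, so $\rho(W)\le p\gamma$.

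For $m\ge1$ and $q=p^{m+1}$, define
\[
\Phi_m=\{(Vy,F^my):y\in M\}\cap(W\times W).
\]
This is a subspace of $H^0(\cW\oplus\sigma_{q*}\cW)$. Here a scalar $\xi$ acts as $(\xi,\xi^q)$, and $X$ acts as $(X,X^q)$.
\end{notation}

\begin{lemma}\label{Phi}
We have $\rho(\Phi_m)\le(p^2+p^{m+2})\gamma$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the complements in $C$ of the poles and of the zeros of $x$, respectively. A class $y\in M$ is represented by $(u,\omega,\omega')$, with $u\in\OO(U\cap U')$, $\omega\in\Omega^1(U)$, $\omega'\in\Omega^1(U')$ and $du=\omega-\omega'$. Then $Vy=\mathcal C\omega$, and $F^my$ is represented by $(u^{p^m},0,0)$.

Consider the tuples $(u,\omega,\omega',v,v')$ where in addition $v\in\OO(U)$, $v'\in\OO(U')$ and
\[
u^{p^m}=v'-v,\qquad \mathcal C^2\omega=0.
\]
Sending a tuple to $(\mathcal C\omega,dv)$ is a surjection onto $\Phi_m$. It is linear if a scalar $\xi$ acts by $\xi^p$ on the first three entries and by $\xi^q$ on the last two.

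Multiply the first three entries by $x^{p^2}$ and the last two by $x^{pq}$. The result is again such a tuple, provided that $x^{p^2}\omega'$ and $x^{pq}v'$ are regular on $U'$. This imposes at most $(p^2+pq)\gamma$ linear conditions. The new tuple maps to $(X\,\mathcal C\omega,X^qdv)$.
\end{proof}

\begin{definition}
The \emph{displacement rank} of a $q$-linear map $\phi:W\to W$ is $\rho(\Gamma)$, where $\Gamma\subset H^0(\cW\oplus\sigma_{q*}\cW)$ is the graph of $\phi$. Equivalently, it is the codimension in $W$ of
\[
W_\phi=\{w\in W^-:\phi(Xw)=X^q\phi(w)\}.
\]
\end{definition}

\begin{lemma}\label{rotation}
Assume \eqref{type}, with $b=ha+j$, $h\ge1$ and $0<j<a$. Put $d=2p^{h+3}\gamma$. There are a decomposition $W=A\oplus\langle w_1,\dots,w_a\rangle$ with $\dim A=a$, a $p^{h+2}$-linear map $\phi_0$, and a $p^{h+1}$-linear map $\phi_1$, both of displacement rank at most $d$, with the following properties. Write $L_n=\langle w_1,\dots,w_n\rangle$, with $L_n=0$ for $n\le0$, and $B_n=A\oplus L_n$.
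\begin{enumerate}
\item $\phi_0(B_n)=\phi_0(L_n)=L_{n+j-a}$ for $0\le n\le a$.
\item $\phi_1(B_n)\subset B_{n+j}$ and $L_j+\phi_1(L_n)=L_{n+j}$ for $0\le n\le a-j$.
\item If $0\le n<a$ and $n\equiv-lj\bmod a$ with $l\ge1$, then $\rho(B_n)$ is bounded in terms of $p,\gamma,h,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ordinary part of $M$ contributes nothing to $W$ or to $\Phi_m$. Let $A=W\cap M_{b,a}$. On $M_{b,a}$ we have $F^2=0$ and $A=FM_{b,a}\subset VM_{b,a}$. So on this summand $\Phi_{h+1}$ is $A\times0$, and $\Phi_h$ is a subspace of $A\times A$ that projects onto the first factor.

In $M_{a,b}$, put $w_n=e_{a+b-n}$, so that $w_n=0$ for $n\le0$. Then $w_1,\dots,w_a$ is a basis of $W\cap M_{a,b}$, and
\[
Ve_{a-n}=w_n,\qquad F^he_{a-n}=w_{n+j},\qquad F^{h+1}e_{a-n}=w_{n+j-a}.
\]
Hence $\Phi_{h+1}$ is the graph of a map $\phi_0$ satisfying (1). On $M_{a,b}$, the space $\Phi_h$ is spanned by the pairs $(w_n,w_{n+j})$ with $n\le a-j$. So the first projection maps $\Phi_h$ onto $B_{a-j}$, with kernel $0\times L_j$.

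By Lemma \ref{bundles}(2), choose a complement $N$ of $0\times L_j$ in $\Phi_h$ and a complement $N'$ of $B_{a-j}$ in $W$, with $\rho(N)\le\rho(\Phi_h)$ and $\rho(N')\le p\gamma$. Then $N\oplus(N'\times0)$ is the graph of a map $\phi_1$ satisfying (2). Lemma \ref{Phi} bounds both displacement ranks by $d$.

For $B\subset W$, let $\Phi_m^{-1}B$ be the first projection of $\Phi_m\cap(W\times B)$. By Lemma \ref{bundles}(3),
\[
\rho(\Phi_m^{-1}B)\le\rho(\Phi_m)+p^{m+1}\rho(B).
\]
We have $\Phi_h^{-1}B_n=B_{n-j}$ for $j\le n\le a$, and $\Phi_{h+1}^{-1}B_n=B_{n-j+a}$ for $0\le n<j$. Starting from $B_a=W$ gives (3).
\end{proof}

Applying $\phi$ to a subspace can increase $\rho$ greatly. We therefore enlarge the image.

\begin{definition}
Let $\phi$ be $q$-linear of displacement rank at most $d$, and let $E\subset W$. Let $\wh E$ be the bundle attached to the graph of $\phi|_E$. By adjunction, its map to $\sigma_{q*}\cW$ gives a map $\sigma_q^*\wh E\to\cW$. Define
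\[
\cl(E)=\text{the image of }H^0(\sigma_q^*\wh E)\text{ in }W,\qquad \delta(E)=\dim E^-/(E^-\cap W_\phi).
\]
\end{definition}

\begin{lemma}\label{closure}
Both $\cl(E)$ and $\delta(E)$ increase with $E$, and $0\le\delta(E)\le d$. Moreover:
\begin{enumerate}
\item $\phi(E)\subset\cl(E)\subset\sum_{0\le l<q}X^l\phi(E)$.
\item $\rho(\cl W)\le d$, $\ \rho(\cl E)\le\rho(E)+d$, and $\psi_\mu(\wt{\cl E})\le\psi_\mu(\wh E)\le\psi_\mu(\wt E)+2d$.
\item Let $E\subset E'$ and $N$ be subspaces of $W$. Put $\cQ=\cQ(E,E')$ and $\cQ^+=\cQ(N+\cl E,\,N+\cl E')$. Then
\[
\psi_{2\mu}(\cQ^+)\le\psi_\mu(\cQ)+2(\delta(E')-\delta(E)).
\]
If $\delta(E')=\delta(E)$, then $\phi$ induces a $q$-linear map of sheaves $\cQ\to\cQ^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $K_E=E^-/(E^-\cap W_\phi)$ is the image of $E^-$ in $W/W_\phi$. This gives the assertions on $\delta$, and $\cl$ is increasing by functoriality. Part (1) follows from $\sigma_q^*\OO(n)=\OO(qn)$.

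The bundle $\wh E$ is the cokernel of \eqref{pencil} with $E^-$ replaced by $E^-\cap W_\phi$. So there is a functorial exact sequence
\[
0\to K_E\otimes\OO(-1)\to\wh E\to\wt E\to0.
\]
By Lemma \ref{bundles}(1), $\sigma_q^*\wh E$ maps onto $\wt{\cl E}$. Since $\rk\wh W\le d$, Lemma \ref{psi} gives (2).

Let $\wh\cQ$ be the cokernel of $\wh E\to\wh{E'}$. Then $(K_{E'}/K_E)\otimes\OO(-1)\to\wh\cQ\to\cQ\to0$ is exact, and $\sigma_q^*\wh\cQ$ maps onto $\cQ^+$. Lemma \ref{psi} gives the inequality in (3). If $K_E=K_{E'}$, then $\wh\cQ=\cQ$, and the required map is $\cQ\to\sigma_q^*\cQ\to\cQ^+$.
\end{proof}

We write $\cl_0,\delta_0$ and $\cl_1,\delta_1$ for these constructions applied to $\phi_0$ and $\phi_1$.

\section{Minimal Ekedahl--Oort types that do not occur}\label{proof}

In this section we prove Proposition \ref{prop}. Suppose that a sequence as in the statement exists, and apply Lemma \ref{rotation} to its terms, so that $j/a\to\alpha$.

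\begin{notation}
Fix a reduced fraction $c/s\in(0,1)$ with $s\ge s_0$ and $|\alpha-c/s|<1/(2s^2)$. For rational $\alpha$ we take $\alpha$ itself. For irrational $\alpha$ such a fraction exists by Hurwitz's approximation theorem. We will reach a contradiction if $s$ is large in terms of $d$.

The symbol $o(a)$ refers to $a\to\infty$ with $s$ fixed, and we always assume $a$ large. Constants implied by $O(\cdot)$ depend only on $d$.

For $0\le l<s$, let $i\in[0,s)$ and $n_i\in[0,a)$ be the residues of $lc$ modulo $s$ and of $lj$ modulo $a$. Put $n_s=a$ and $L(i)=L_{n_i}$.
\end{notation}

The numbers $n_i/a-i/s=l(j/a-c/s)$ have the same sign and absolute value less than $1/(2s)$. Hence
\begin{equation}\label{gap}
n_{i+1}-n_i\ge a/(2s)\qquad(0\le i<s).
\end{equation}
Lemma \ref{rotation} gives
\begin{equation}\label{Lrec}
L(i)=\begin{cases}\phi_0L(i-c+s)&\text{if }0<i\le c,\\ \phi_0W+\phi_1L(i-c)&\text{if }c\le i<s.\end{cases}
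\end{equation}
For $0<i<s$, the ratio $n_i/a$ tends to $l\alpha\bmod1$, a point of $(0,1)$. This point lies in the closure of $\{-l'\alpha\bmod 1:l'\ge1\}$. So Lemmas \ref{rotation}(3) and \ref{bundles}(3) give
\begin{equation}\label{Bsmall}
\rho(B_{n_i})=o(a)\qquad(0<i<s).
\end{equation}

\subsection{The successor of a flag}
A \emph{flag} now means a chain $0=E_0\subset E_1\subset\dots\subset E_s=W$, with equalities allowed. Its \emph{step} $i$, for $0\le i<s$, is the inclusion $E_i\subset E_{i+1}$. We put $\cQ_i(E)=\cQ(E_i,E_{i+1})$ and number the steps modulo $s$. The \emph{successor} of $E$ is the flag $E^+$ with
\[
E_i^+=\begin{cases}\cl_0E_{i-c+s}&\text{if }0<i\le c,\\ \cl_0W+\cl_1E_{i-c}&\text{if }c\le i<s.\end{cases}
\]
It increases with $E$.

The operator attached to step $i$ is $\phi=\phi_1$ if $i<s-c$, and $\phi=\phi_0$ otherwise. Suppose that $i'=i+c\bmod s$ is neither $0$ nor $s-1$. Then Lemma \ref{closure}(3) applies to $\cQ_i(E)$ and $\cQ_{i'}(E^+)$, and by \eqref{Lrec},
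\begin{equation}\label{Lstep}
\phi L(i)\subset L(i'),\qquad L(i'+1)=L(i')+\phi L(i+1).
\end{equation}

\begin{lemma}\label{fixed}
There is a flag $E^\infty$, equal to its successor, such that for all $i$
\[
\rho(E_i^\infty)\le2ds,\qquad L(i)\subset E_i^\infty,\qquad \dim(E_i^\infty+B_{n_i})/B_{n_i}=o(a).
\]
In particular, for $0\le i<s$,
\begin{equation}\label{flux}
\dim\,(L(i+1)+E_i^\infty)/E_i^\infty\ge a/(3s).
\end{equation}
\end{lemma}

\begin{proof}
The space $E_c^+=\cl_0W$ does not depend on $E$. For the other indices $0<i<s$, the space $E_i^+$ depends only on the member of $E$ with index $i-c\bmod s$. So the $s$-th successor of any flag is equal to its own successor.

For $i=0,s$ the three properties are clear. For $i\equiv lc$ with $0<l<s$, we argue by induction on $l$. By Lemma \ref{closure}(2), $\rho$ grows by at most $2d$ at each stage. The inclusion of $L(i)$ follows from \eqref{Lrec}. The last property follows from Lemma \ref{rotation}(1),(2), Lemma \ref{closure}(1), Lemma \ref{bundles}(3) and \eqref{Bsmall}. Together with \eqref{gap}, it gives \eqref{flux}.
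\end{proof}

\subsection{Flags with few irregular steps}
Put
\[
\lambda=\lceil a/s^4\rceil,\qquad \epsilon=2ds\lambda\le4da/s^3,\qquad \kappa=\lceil\log_2(4s^4)\rceil.
\]
Let $E^{(0)}$ be the flag with $E_i^{(0)}=(E_i^\infty)^{\ge\lambda}$ for $i<s$, and let $E^{(t+1)}=(E^{(t)})^+$. For all $t$ and $i$,
\begin{equation}\label{near}
E_i^{(t)}\subset E_i^\infty,\qquad \dim L(i)/(L(i)\cap E_i^{(t)})\le\epsilon.
\end{equation}
For $t=0$ this is Lemma \ref{bundles}(4). It passes to successors by \eqref{Lrec} and Lemma \ref{closure}(1).

\begin{lemma}\label{few}
For $\kappa\le t\le2\kappa$, we have $\nu(E^{(t)})=O(\kappa^2)$.
\end{lemma}

\begin{proof}
For $i<s$ we have $\psi_\lambda(\wt E_i^{(0)})=0$. Lemma \ref{closure}(2) and induction give
\begin{equation}\label{short}
\psi_\lambda(\wt E_i^{(t)})\le3dt\qquad(i<s).
\end{equation}

We first bound $\rho(\cl_0N)$ for $N=E^{(t)}_{s-c-1}$. Since $n_{s-c-1}=n_{s-1}-j<a-j$, the map $\phi_0$ kills $B_{n_{s-c-1}}$. So $\dim\phi_0N=o(a)$, by Lemma \ref{fixed} and \eqref{near}. A non-zero map from a line bundle to a vector bundle is injective on sections. Hence every summand of $\wh N$ of degree greater than $\lambda/2$ maps to zero in $\sigma_{q*}\cW$, and contributes nothing to $\cl_0N$. We count the remaining summands with \eqref{short} and Lemmas \ref{psi} and \ref{closure}(2). This gives
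\begin{equation}\label{bottom}
\rho(\cl_0N)\le2(3dt+2d).
\end{equation}

Now put $\Psi_t=\sum_i\psi_{2^t\lambda}(\cQ_i(E^{(t)}))$. The last step of any flag contributes at most $\rho(W)\le d$, so $\Psi_0\le d$. We bound the other terms of $\Psi_{t+1}$ by Lemma \ref{closure}(3). For $0<i<s-1$, step $i$ of $E^{(t+1)}$ is controlled by step $i-c$ of $E^{(t)}$. For step $0$, we use the chain
\[
0\subset\cl_0N\subset\cl_0E^{(t)}_{s-c}\subset\cl_0E^{(t)}_{s-c+1}=E_1^{(t+1)}.
\]
By Lemma \ref{psi}, this step is controlled by \eqref{bottom} and by steps $s-c-1$ and $s-c$ of $E^{(t)}$. Thus each step of $E^{(t)}$ is used once. The increments of $\delta_0$ and $\delta_1$ along a flag add up to at most $2d$. Therefore
\[
\Psi_{t+1}\le\Psi_t+4d+(6dt+4d)+d,
\]
and $\Psi_t=O(\kappa^2)$ for $t\le2\kappa$.

By Lemma \ref{bundles}(5), every line bundle summand of $\cQ_i(E^{(t)})$ has degree less than $\dim W=2a$. For $t\ge\kappa$ we have $2^t\lambda\ge4a$. So $\nu(E^{(t)})\le2\Psi_t$ by Lemma \ref{psi}.
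\end{proof}

From now on, write $E=E^{(\kappa)}$ and $E'=E+E^+$. The sheaf $\cQ_i(E')$ is a quotient of $\cQ_i(E)\oplus\cQ_i(E^+)$, so $\nu(E')=O(\kappa^2)$. Let $\Sigma\subset\Z/s\Z$ consist of
\begin{itemize}
\item the steps $0$ and $s-1$;
\item the steps at which $E'$ is not regular;
\item the steps at which, for some $\kappa\le t\le2\kappa$, the flag $E^{(t)}$ is not regular or one of $\delta_0,\delta_1$ jumps.
\end{itemize}
By Lemmas \ref{few} and \ref{bundles}(6), $|\Sigma|=O(\kappa^3)$.

\subsection{Propagation of supports}
Let $Z\subset\Po(k)$ be a finite set. Let $Y$ be a flag contained in $E^\infty$ whose step $i$ is regular. Then $Y_{i+1}/Y_i$ is the space of sections of the torsion sheaf $\cQ_i(Y)$. It is the direct sum of a part supported on $Z$ and a part supported away from $Z$. For $u\in Y_{i+1}$, denote the two components of its class by $u_Z$ and $u^Z$. Define $\theta_i(Y)$ to be the rank of
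\[
L(i+1)\cap Y_{i+1}\longrightarrow W/E_i^\infty,\qquad u\mapsto u^Z.
\]

\begin{lemma}\label{propagate}
If $i$ and $i'=i+c$ lie outside $\Sigma$, then $\theta_{i'}(E)\le\theta_i(E)+3\epsilon$.
\end{lemma}

\begin{proof}
The operator $\phi$ induces a map of sheaves $\cQ_i(E)\to\cQ_{i'}(E^+)$. Hence $(\phi u)^Z=\phi(u^Z)$. Also $\phi E_i^\infty\subset E_{i'}^\infty$. So the map defining $\theta_{i'}(E^+)$ has rank at most $\theta_i(E)$ on the subspace
\[
\phi\big(L(i+1)\cap E_{i+1}\big)+\big(L(i')\cap E^+_{i'}\big).
\]
By \eqref{Lstep} and \eqref{near}, this subspace has codimension at most $2\epsilon$ in $L(i'+1)$. Thus $\theta_{i'}(E^+)\le\theta_i(E)+2\epsilon$.

Next, let $u\in L(i'+1)\cap E_{i'+1}\cap E^+_{i'+1}$. The components $u^Z$ computed in $E$ and in $E^+$ both map to the component computed in $E'$. So they agree modulo $E'_{i'}$, which lies in $E_{i'}^\infty$. By \eqref{near}, such $u$ form a subspace of codimension at most $\epsilon$ in $L(i'+1)\cap E_{i'+1}$. Thus $\theta_{i'}(E)\le\theta_{i'}(E^+)+\epsilon$.
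\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $T=\lfloor s/(3|\Sigma|)\rfloor$, which is positive for $s$ large. The permutation $i\mapsto i+c$ of $\Z/s\Z$ is a single cycle, so it has $2T$ consecutive terms outside $\Sigma$. Among the first $T$ of them there is an index $i_0$ such that $\cQ_{i_0}(E)$ has length at most $2a/T$. Let $Z$ be the support of this sheaf. Then $|Z|\le2a/T$ and $\theta_{i_0}(E)=0$. By Lemma \ref{propagate}, there is a set $P$ of $T$ steps such that
\[
\theta_i(E)\le3s\epsilon\qquad(i\in P).
\]

Put $\Sigma'=\{i-lc:i\in\Sigma,\ 0\le l\le\kappa\}$, so that $|\Sigma'|=O(\kappa^4)$. The steps outside $\Sigma'$ form at most $|\Sigma'|$ intervals. Let $J=\{i_1,\dots,i_2-1\}$ be one of them. The translates $J+lc$ with $0\le l\le\kappa$ avoid $\Sigma$. In particular they are intervals, and for $l<\kappa$ the same operator is attached to all steps of $J+lc$. Applying Lemma \ref{closure}(3) $\kappa$ times gives a $q$-linear map of torsion sheaves, with $q\ge2^\kappa$,
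\[
\phi_J:\ \mathcal R=\cQ(E_{i_1},E_{i_2})\longrightarrow \mathcal R'=\cQ\big(E^{(2\kappa)}_{i_1+\kappa c},E^{(2\kappa)}_{i_2+\kappa c}\big).
\]
Let $r_J$ be the rank of $\phi_J$ on the sections supported on $Z$. We bound it from both sides.

\emph{Upper bound.} Let $\ell_z$ be the length of $\mathcal R'$ at $z$, so that $\sum_z\ell_z\le2a$. The map $\phi_J$ kills $\mathfrak m_z^{\lceil\ell_z/q\rceil}\mathcal R_z$. The stalk $\mathcal R_z$ is generated by $\rho(E_{i_2})\le\nu(E)$ elements. Hence
\begin{equation}\label{upper}
r_J\le\nu(E)\sum_{z\in Z}\lceil\ell_z/q\rceil\le\nu(E)\Big(\frac{2a}T+\frac{2a}{2^\kappa}\Big)=O(\kappa^5a/s).
\end{equation}

\emph{Lower bound.} The map $\phi_J$ respects the filtrations of $\mathcal R$ and $\mathcal R'$ given by the flags. So $r_J$ is at least the sum, over $i\in J$, of the ranks of the maps $\cQ_i(E)\to\cQ_{i+\kappa c}(E^{(2\kappa)})$ on sections supported on $Z$.

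Let $i\in J\cap P$, let $u$ run over $L(i+1)\cap E_{i+1}$, and work modulo $E^\infty_{i+\kappa c}$. By \eqref{Lstep}, \eqref{flux} and \eqref{near}, the vectors $\phi_J(u)$ span a space of dimension at least $a/(3s)-\epsilon$. The vectors $\phi_J(u^Z)$ span a space of dimension at most $\theta_i(E)\le3s\epsilon$. So the vectors $\phi_J(u_Z)$ span a space of dimension at least
\[
\frac a{3s}-4s\epsilon\ \ge\ \frac a{3s}-\frac{16da}{s^2}\ \ge\ \frac a{4s},
\]
provided that $s\ge192d$. Hence $r_J\ge|J\cap P|\,a/(4s)$.

Summing over $J$ and comparing with \eqref{upper}, we obtain
\[
(T-|\Sigma'|)\frac a{4s}\le|\Sigma'|\cdot O(\kappa^5a/s).
\]
Thus $T=O(\kappa^9)$, and so $s=O(\kappa^{12})=O(\log^{12}s)$. This is false once $s$ exceeds a bound that depends only on $d=2p^{h+3}\gamma$. We take $s_0$ larger than this bound.
\end{proof}

\section{An example: the families $\M(\Z/mn\Z,4,(m,-m,n,-n))$}\label{example}

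In this section we prove Theorem \ref{newton}. The group $\mu_m\times\mu_n$ acts on $C_t$, which has genus $(m-1)(n-1)$. By the Chevalley--Weil formula, a character occurs once in $H^0(C_t,\Omega^1)$ if it is non-trivial on both factors, and does not occur otherwise. So $f(\tau)=f(\tau^*)$ for all $\tau$, and the basic locus of $\Sh(\D)$ is supersingular. It is non-empty by \cite{VW}.

The obstruction comes from Ekedahl's descent of superspecial curves to $\F_{p^2}$. Power residue conditions on supersingular parameters were found by Auer and Top \cite{AT} for the Legendre family. Morita \cite{Mor} uses the same descent to obtain congruence conditions on $p$ for the curves $y^2=(x^n-1)(x^n-t)$. Here we apply it to branch points whose cross-ratio does not depend on $t$.

\begin{lemma}\label{cross}
Let $\ell$ be an odd prime and $p\equiv1\bmod\ell$. Let $C\to\Po$ be a cyclic cover of degree $\ell$ over $\overline\F_p$, where $C$ has genus at least $3$ and is superspecial and not hyperelliptic. Then the cross-ratio of any four branch points is an $\ell$-th power in $\F_{p^2}$.
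\end{lemma}

\begin{proof}
By \cite[p.~166]{Ek}, $C$ has a model over $\F_{p^2}$ whose Frobenius $\pi$ acts on $J=\Jac(C)$ as $\pm p$. A generator $\sigma$ of the Galois group of the cover commutes with $\pi$ on $J$, so it is defined over $\F_{p^2}$. Let $P_1,P_2,\dots$ be its fixed points.

The classes $P_i-P_j$ are killed by $\ell$, so $\pi P_i-\pi P_j\sim\pm(P_i-P_j)$. Since $C$ is not hyperelliptic, linearly equivalent effective divisors of degree $2$ are equal. The minus sign would make $P_i+\pi P_i$ independent of $i$, which is impossible. So the sign is plus, every $P_i$ is rational, and $J[\ell]\subset J(\F_{p^2})$. Let $z$ be a coordinate on $C/\langle\sigma\rangle$ defined over $\F_{p^2}$ and finite at the branch points, and put $z_i=z(P_i)$.

The isogeny $1-\sigma$ kills $P_1-P_2$, and $(1-\sigma)^2$ divides $\ell$ in $\Z[\sigma]\simeq\Z[\zeta_\ell]$. So $P_1-P_2\sim D-\sigma D$ for a class $D\in J[\ell]$. Represent it by a rational divisor that avoids the $P_i$. Choose $u\in\F_{p^2}(C)$ with divisor $P_1-P_2-D+\sigma D$. The norm of $u$ is a constant multiple of $(z-z_1)/(z-z_2)$. Its value at $z_i$ is $u(P_i)^\ell$ for $i=3,4$. Therefore
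\[
\frac{(z_3-z_1)(z_4-z_2)}{(z_3-z_2)(z_4-z_1)}=\Big(\frac{u(P_3)}{u(P_4)}\Big)^\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{newton}]
Suppose that $C_t$ is supersingular. Then so is its quotient
\[
C:\ y^\ell=(x^{\ell'}-1)/(x^{\ell'}-t).
\]
As $p\equiv1\bmod\ell\ell'$, Frobenius preserves the eigenspaces of $H^1(C,\OO_C)$. These have dimension at most $1$, and Frobenius is nilpotent, so it is zero. Hence $C$ is superspecial \cite[Theorem 4.1]{Ny}. Its genus exceeds $\ell-1$, so it is not hyperelliptic, by the Castelnuovo--Severi inequality.

Apply Lemma \ref{cross} to the cover $x:C\to\Po$ and the branch points $\zeta^2,\zeta,1,\zeta^3$. Their cross-ratio is $2+\zeta+\zeta^{-1}$. It is an $\ell$-th power in $\F_{p^2}$, and hence in $\F_p$ because $\ell$ is odd. This proves the first assertion.

For the second, let $\eta=2+\zeta_{\ell'}+\zeta_{\ell'}^{-1}\in\Q(\zeta_{\ell'})$. We claim that $\eta$ is not an $\ell$-th power in any abelian number field. Otherwise its real $\ell$-th root $\beta$ lies in an abelian field. Then $\beta$ is a totally real algebraic integer with all conjugates in $(0,4^{1/3})$. The norm of $\beta-1$ has absolute value less than $1$, so $\beta=1$. But $\eta\ne1$ for $\ell'\ge5$, which proves the claim.

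Let $m_0$ and $n_0$ be the radicals of $m$ and $n$. By the claim and Kummer theory, the Galois group of $\Q(\zeta_{m_0n_0},\eta^{1/m_0})$ over $\Q(\zeta_{\ell'})$ is
\[
\mathrm{Gal}(\Q(\zeta_{n_0})/\Q(\zeta_{\ell'}))\times\prod_{\ell\mid m}(\F_\ell\rtimes\F_\ell^\times).
\]
The first assertion applies to $p$ if some prime of degree one above $p$ has Frobenius equal to a non-trivial translation in one of the affine groups. Such elements form a fraction $1/\ell$ of the $\ell$-th group.

Consider the primes $p$ for which $\ell'$ is the least prime factor of $n$ that is at least $5$ and divides $p-1$. By Chebotarev's theorem, the first assertion applies to a fraction at least $1-\prod_{\ell\mid m}(1-1/\ell)$ of them. Summing over $\ell'$ gives the stated density. It can be made arbitrarily close to $1$ because $\sum1/\ell$ diverges.
\end{proof}

\begin{remark}
The smallest case is the family of genus $8$ with $(m,n)=(3,5)$. For $p=31$ and $\zeta=2$, we have $2+\zeta+\zeta^{-1}=20$, which is not a cube. So this family has no supersingular member in characteristic $31$.
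\end{remark}

\appendix

\section{Subspaces and vector bundles on $\Po$}\label{app}

The results here are elementary consequences of Kronecker's classification of matrix pencils. They are a concrete form of the standard dictionary between Kronecker modules and sheaves on $\Po$.

\begin{proof}[Proof of Lemma \ref{bundles}]
(1) Every non-trivial linear combination of the maps $1,X:E^-\to E$ is injective. By Kronecker's classification, this pencil is a direct sum of pencils $k[X]_{<n}\rightrightarrows k[X]_{\le n}$ with $n\ge0$. That is,
\begin{equation}\label{kron}
E=\bigoplus_{i=1}^{\rho(E)}k[X]_{\le n_i}\,v_i,\qquad \wt E=\bigoplus_{i=1}^{\rho(E)}\OO(n_i).
\end{equation}
A generated bundle $\cF$ is the cokernel of \eqref{pencil} formed with $H^0(\cF)$ in place of $E$. This gives the lift by functoriality. The lift is unique because it is determined by its effect on sections. It is surjective if it is so on sections, because $\wt E$ is generated.

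(2) Give each summand of $E$ in \eqref{kron} a basis of Lagrange interpolation polynomials. Any subspace of $E$ has a complement spanned by a subset of the resulting basis. Within one summand, a non-empty subset spans a space of the form $k[X]_{\le n}\,P(X)v_i$, for which $\rho=1$. Since $\rho$ is subadditive on direct sums, (2) follows.

(3) Multiplication by $X^{l-1}$ maps $(E+XE)/E$ onto the quotient of $E+\dots+X^lE$ by $E+\dots+X^{l-1}E$. This gives the first bound. The second follows from $0\le\dim(E'+XE')/(E+XE)\le2\dim E'/E$.

(4) This follows from \eqref{kron} and from $\Hom(\OO(n),\OO(n'))=0$ for $n>n'$.

(5) The image of $\wt E$ in $\wt E'$ is generated, so its $H^1$ vanishes. Now take cohomology.

(6) We have
\[
\rho(E_{i+1})-\rho(E_i)=\rk\cQ(E_i,E_{i+1})-\rk\ker(\wt E_i\to\wt E_{i+1}).
\]
Summing shows that $\rho(E_i)\le\nu(E_\bullet)$, and that the ranks of the kernels add up to at most $\nu(E_\bullet)$. The kernels are torsion-free. So at a step that is not regular, the kernel or the cokernel has positive rank.
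\end{proof}

\end{document}
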